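\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}

\title{Sharp connections between covers of the integers and unit fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{a_s(n_s)\}_{s=1}^k$ be an $m$-cover of the integers whose last class is irredundant. Z.-W. Sun proved that if the covering function has period $n_k$, then the subset sums of $1/n_1,\ldots,1/n_{k-1}$ attain each fractional part $r/n_k$ with at least $m$ different integral parts. We obtain the same conclusion whenever the covering function exceeds some function of period $n_k$ by less than $1/n_k$ on average. This threshold is optimal for all $m\ge1$ and $n_k\ge2$: just above it, the attained residues $r$ can form any set containing $0$. Under Sun's hypothesis we also show that the integral parts meet at least $\min\{m,q\}$ classes modulo every prime power $q$ coprime to $n_k$, and that neither condition on $q$ can be dropped.
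\end{abstract}

\maketitle

\section{Introduction}

Write $a(n)=a+n\Z$ and $[a,b]=\{x\in\Z: a\le x\le b\}$, and let $\lfloor\alpha\rfloor$ and $\{\alpha\}$ be the integral and fractional parts of $\alpha$. A \emph{system} is a finite list
\begin{equation}\label{A}
A=\{a_s(n_s)\}_{s=1}^k
\end{equation}
of residue classes, with repetitions allowed. Its \emph{covering function} $w_A(x)$ counts the classes containing $x$, and has mean value $\sigma(A)=\sum_{s=1}^k1/n_s$. The numbers $\sigma(A')$, where $A'$ runs over the subsystems of $A$, will be called the \emph{subsums} of $A$. The system is an \emph{$m$-cover} if $w_A\ge m$ everywhere. A class of an $m$-cover is \emph{irredundant} if deleting it destroys this property.

We measure how far $w_A$ is from having period $n$ by
\[
\delta_n(A)=n\sigma(A)-\sum_{t=0}^{n-1}\ \min_{x\in t(n)}w_A(x).
\]
Thus $\delta_n(A)/n$ is the average amount by which $w_A$ exceeds its largest minorant of period $n$, and $\delta_n(A)=0$ exactly when $n$ is a period of $w_A$. For example, the cover
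\[
A_*=\{3(4),\ 3(6),\ 5(6),\ 3(10),\ 5(10),\ 7(10),\ 9(10),\ 1(60),\ 0(2)\}
\]
has $\sigma(A_*)=3/2$ and $\delta_2(A_*)=1$.

Covers go back to Erd\H os \cite{E50}. Zhang \cite{Z} found that every cover has a subsum which is a positive integer, and Sun \cite{S96} showed that an $m$-cover has at least $m$ different subsums of this kind. To discuss other fractional parts, for $r\in[0,n_k-1]$ put
\[
V_r=\bigg\{\bigg\lfloor\sum_{s\in I}\frac1{n_s}\bigg\rfloor:\ I\subseteq[1,k-1],\ \bigg\{\sum_{s\in I}\frac1{n_s}\bigg\}=\frac r{n_k}\bigg\}.
\]
The main theorem of Sun \cite{S07} says that if \eqref{A} is an $m$-cover with $a_k(n_k)$ irredundant and $\delta_{n_k}(A)=0$, then $|V_r|\ge m$ for every $r$. Our first result determines how large $\delta_{n_k}(A)$ may be.

\begin{theorem}\label{T1}
Let $m$ be a positive integer.

{\rm(i)} Let \eqref{A} be an $m$-cover with $a_k(n_k)$ irredundant. If $\delta_{n_k}(A)<1$, then $|V_r|\ge m$ for every $r\in[0,n_k-1]$.

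{\rm(ii)} Let $n\ge2$ and $\varepsilon>0$, and let $R$ be any subset of $[0,n-1]$ containing $0$. There is an $m$-cover \eqref{A} with all classes irredundant, $n_k=n$ and $\delta_n(A)<1+\varepsilon$, such that $|V_r|\ge m$ for $r\in R$ and $V_r=\emptyset$ for $r\notin R$.
\end{theorem}

By \cite{S96}, the inequality $|V_0|\ge m$ holds for every $m$-cover. So part (ii) lists all the possibilities for the set $\{r:|V_r|\ge m\}$ when periodicity is not assumed. The inequality in (i) has to be strict, since $V_1=\emptyset$ for $A_*$. A period $2n_k$ is not enough either: the cover
\[
\{1(5),\ 2(5),\ 3(5),\ 4(5),\ 1(6),\ 2(6),\ 4(6),\ 5(30),\ 0(15)\}
\]
has $V_{10}=\emptyset$.

Part (i) joins the theorem of \cite{S07} to another result of Sun \cite[Corollary 1.1]{S10}, which extends his work \cite{S97} on constant covering functions. It states that if an $m$-cover satisfies $\sum_{s<k}1/n_s<m$, then for each $a\ge0$ at least $\binom{m-1}{\lfloor a/n_k\rfloor}$ sets $I\subseteq[1,k-1]$ give the sum $a/n_k$. Such a cover has $\delta_{n_k}(A)\le n_k(\sigma(A)-m)<1$, whereas (i) puts no bound on $\sigma(A)$. Our proof of (i) combines the factorization used in \cite[Lemma 3]{S07} with the degree comparison of \cite{S10}.

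Our second result strengthens the conclusion of Sun's theorem.

\begin{theorem}\label{T2}
Let $m$ be a positive integer, and consider the $m$-covers \eqref{A} in which $a_k(n_k)$ is irredundant and $n_k$ is a period of $w_A$.

{\rm(i)} For every such cover and every prime power $q$ coprime to $n_k$, each $V_r$ meets at least $\min\{m,q\}$ residue classes modulo $q$.

{\rm(ii)} For every prime $p$ there is such a cover, with $p\mid n_k$, for which all elements of $V_0$ are divisible by $p$.

{\rm(iii)} If a positive integer $q$ has two distinct prime divisors $p_1,p_2$, then there is such a cover, with $\gcd(n_k,q)=1$, for which each element of $V_0$ is divisible by $p_1$ or $p_2$.
\end{theorem}

Taking $q$ large in (i) recovers the theorem of \cite{S07}. Parts (ii) and (iii) with $m\ge q$ show that both conditions on $q$ are needed. The closest earlier result to (i) is \cite[Corollary 2.1]{S20}. Without assuming periodicity, it gives $\min\{m,p\}$ classes modulo a prime $p$ dividing none of the moduli, but for the fractional parts $(\alpha+r)/n_k$ with an unspecified $\alpha$. It implies (i) when $q$ is prime and $n_k$ is a multiple of all the moduli. In (i) the prime dividing $q$ may divide $n_1,\ldots,n_{k-1}$.

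\begin{corollary}
Let \eqref{A} be an $m$-cover with $a_k(n_k)$ irredundant.

{\rm(i)} If $\delta_{n_k}(A)<1$, then for each $r\in[0,n_k-1]$ at least $2^{m-1}$ sets $I\subseteq[1,k-1]$ satisfy $\{\sum_{s\in I}1/n_s\}=r/n_k$.

{\rm(ii)} If $\delta_{n_k}(A)=0$ and $m$ is a prime power coprime to $n_k$, then for each $a\in\Z$ some $I\subseteq[1,k-1]$ satisfies $\sum_{s\in I}1/n_s\in a/n_k+m\Z$.
\end{corollary}

\begin{proof}
Pan and Sun \cite[Theorem 1.1]{PS} proved that a fractional part attained by a subsum of an $(m-1)$-cover is attained by at least $2^{m-1}$ subsystems. With Theorem \ref{T1}(i) this gives (i); the case $\delta_{n_k}(A)=0$ is their Corollary 1.2. For (ii), take $q=m$ in Theorem \ref{T2}(i).
\end{proof}

Section 2 collects the lemmas, and Sections 3 and 4 contain the proofs of the two theorems. In a closing remark, the same construction disproves a conjecture of Sun \cite{S09} on subsums divisible by $m$. We do not know whether Theorem \ref{T2}(i) holds under the weaker hypothesis $\delta_{n_k}(A)<1$.

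\section{Several Lemmas}

Put $e(x)=e^{2\pi ix}$. Given \eqref{A}, let $N$ be the least common multiple of the moduli, and set
\[
n=n_k,\qquad M=N/n,\qquad \Phi(y)=\sum_{i=0}^{n-1}y^{iM}.
\]
For $J\subseteq[1,k-1]$ define
\[
P_J(y)=\prod_{s\in J}\big(1-e(a_s/n_s)y^{N/n_s}\big).
\]
For a polynomial $G(y)=\sum_ic_iy^i$ and $r\in[0,n-1]$, write
\[
G^{[r]}(X)=\sum_{j\ge0}c_{rM+jN}X^j,\qquad \lambda(G)=\sum_{M\mid i}c_i .
\]
Expanding the product shows that
\begin{equation}\label{supp}
\text{every exponent occurring in $P_J^{[r]}(X)$ belongs to $V_r$.}
\end{equation}

\begin{lemma}\label{L1}
Let \eqref{A} be an $m$-cover with $a_k=0$ and $a_k(n_k)$ irredundant. Put $\mu_t=\min_{x\in t(n)}w_A(x)$ and $H(u)=\prod_{t=1}^{n-1}(1-e(t/n)u)^{\mu_t-m}$. Then
\[
P_{[1,k-1]}(y)=(1-y^N)^{m-1}\Phi(y)H(y^M)E(y),
\]
where $E$ is a polynomial of degree $M\delta_n(A)$ with $E(0)=1$.
\end{lemma}

\begin{proof}
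For $d\mid N$, comparison of zeros and constant terms gives
\[
1-e(a/d)y^{N/d}=\prod_{x\in[0,N-1]\cap a(d)}(1-e(x/N)y).
\]
Hence
\[
(1-y^M)P_{[1,k-1]}(y)=\prod_{x=0}^{N-1}(1-e(x/N)y)^{w_A(x)}
=E(y)\prod_{t=0}^{n-1}(1-e(t/n)y^M)^{\mu_t},
\]
where $E(y)=\prod_{x=0}^{N-1}(1-e(x/N)y)^{w_A(x)-\mu_x}$. Its degree is $N\sigma(A)-M\sum_{t=0}^{n-1}\mu_t=M\delta_n(A)$. Irredundancy gives $\mu_0=m$, so the product over $t$ equals $(1-y^N)^mH(y^M)$. Now divide by $1-y^M$.
\end{proof}

\begin{lemma}\label{L2}
Let $H,G$ be polynomials over any field with $H(1)\lambda(G)\ne0$, and let $F(y)=(1-y^N)^d\Phi(y)H(y^M)G(y)$ with $d\ge0$. Then each $F^{[r]}(X)$ vanishes at $X=1$ to order exactly $d$.
\end{lemma}

\begin{proof}
We have $F^{[r]}(X)=(1-X)^dS(X)$, where $S(1)$ is the sum of the coefficients of $\Phi(y)H(y^M)G(y)$ at exponents congruent to $rM$ modulo $N$. A term $cy^i$ of $H(y^M)G(y)$ contributes $c$ to this sum if $M\mid i$, and $0$ otherwise. Thus $S(1)=H(1)\lambda(G)\neq0$.
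\end{proof}

The remaining lemmas serve to construct examples. We shall use the following evident fact about a finite set $\cL$ of primes.

\smallskip
\noindent$(*)$ \emph{If $i_\ell$ are integers with $|i_\ell|<\ell$, and no prime of $\cL$ divides the denominator of $\sum_{\ell\in\cL}i_\ell/\ell$, then all the $i_\ell$ are zero.}
\smallskip

For integers $\gamma$, representations of the next kind were used by Ding and Y.-C. Sun \cite{DS}.

\begin{lemma}\label{L3}
Let $\gamma=g/d>0$ be in lowest terms, and let $D$ be a positive integer. There are a finite nonempty set $\cL$ of primes not dividing $dD$ and integers $c_\ell\in[0,\ell-1]$ such that
\[
\gamma=\frac1{d\prod_{\ell\in\cL}\ell}+\sum_{\ell\in\cL}\frac{c_\ell}\ell .
\]
\end{lemma}

\begin{proof}
If $\gamma\le1$, use Dirichlet's theorem to choose a prime $\ell\nmid dD$ with $g\ell\equiv1\pmod d$, and take $\cL=\{\ell\}$ and $c_\ell=(g\ell-1)/d$. If $\gamma>1$, choose any prime $\ell\nmid dD$ and put $c_\ell=\ell-1$. Then $\gamma-c_\ell/\ell$ has denominator $d\ell$ and lies in $(0,\gamma-1/2]$, so induction on $\lceil2\gamma\rceil$ applies.
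\end{proof}

For $T\subseteq S$, with $S$ finite, let $x_T$ be the function on subsets $I$ of $S$ which is $1$ if $T\subseteq I$ and $0$ otherwise. We regard $x_T$ as a monomial of degree $|T|$. Note that $x_Tx_{T'}=x_{T\cup T'}$ and $\binom{|I|}j=\sum_{|T|=j}x_T(I)$. If $L$ is a power of a prime $p$, then by Lucas' theorem the functions $\binom zj\bmod p$ with $0\le j<L$ have period $L$. They are linearly independent, so we have:

\smallskip
\noindent$(**)$ \emph{Every $\F_p$-valued function of $|I|\bmod L$ is a polynomial of degree less than $L$.}
\smallskip

Our main construction turns a polynomial into the subsums of a system. Each nonlinear monomial is produced by a carry in the addition of fractions with a prime denominator.

\begin{lemma}\label{L4}
Let $\{b_s(d_s)\}_{s\in S}$ be a system, let $d$ be the least common multiple of its moduli, and put $S_x=\{s\in S:x\in b_s(d_s)\}$. Let $\cF$ be a family of nonempty subsets of $S$ containing all singletons, let $\psi=\sum_{T\in\cF}\psi_Tx_T$ with $\psi_T\in\Z$, and let $q$ be a positive integer. Then there are a positive integer $Q$ coprime to $qd$ and a system $C$, with moduli dividing $dQ$, having the following properties.

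{\rm(a)} For each $x\in\Z$, the set $S_x$ is contained in a union of at most $w_C(x)$ members of $\cF$. Moreover, $w_C(x)=0$ if and only if $S_x=\emptyset$ and $Q\mid x$.

{\rm(b)} If $C'$ is a subsystem of $C$ with $d\sigma(C')\in\Z$, then
\[
\sigma(C')\in\sum_{s\in I}\frac1{d_s}+\psi(I)+q\Z
\]
for some $I\subseteq S$, which is nonempty if $C'$ is nonempty.
\end{lemma}

\begin{proof}
All primes chosen below are distinct and do not divide $qd$. To each $T\in\cF$ with $|T|\ge2$ assign a set of primes whose cardinality is congruent to $-\psi_T$ modulo $q$. For each of these primes $\ell$ put $T_\ell=T$. Taking the primes large, we can choose integers $c_\ell$ with
\[
\frac1{|T_\ell|}\le\frac{c_\ell}\ell<\frac1{|T_\ell|-1}.
\]
Let $\cL_0$ be the set of all these primes. For $\ell\in\cL_0$ we have $0<c_\ell<\ell$ and
\begin{equation}\label{carry}
\big\lfloor |I\cap T_\ell|\,c_\ell/\ell\big\rfloor=x_{T_\ell}(I)\qquad(I\subseteq S).
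\end{equation}

For $s\in S$ choose an integer $g_s\ge|\cL_0|$ with $g_s\equiv\psi_{\{s\}}\pmod q$, and set
\[
\gamma_s=\frac1{d_s}+g_s-\sum_{\ell\in\cL_0,\ s\in T_\ell}\frac{c_\ell}\ell>0.
\]
The denominator of $\gamma_s$ is $d_s$ times the product of the primes in this sum. Apply Lemma \ref{L3} to $\gamma_s$ to obtain a set $\cL(s)$ of new primes, and put $T_\ell=\{s\}$ for $\ell\in\cL(s)$. Let $\cL$ be the set of all the primes chosen, let $Q$ be their product, and let $Q_s$ be the product of those with $s\in T_\ell$. Then
\begin{equation}\label{gam}
\gamma_s=\frac1{d_sQ_s}+\sum_{\ell\in\cL(s)}\frac{c_\ell}\ell,\qquad 0\le c_\ell<\ell.
\end{equation}
Let $C$ consist of the classes $j(\ell)$ with $\ell\in\cL$ and $j\in[1,\ell-1]$, and the classes $C_s=b_s(d_s)\cap0(Q_s)$, of modulus $d_sQ_s$, with $s\in S$.

If $\cL_x'$ is the set of $\ell\in\cL$ not dividing $x$, then
\[
w_C(x)=|\cL_x'|+\bigg|S_x\setminus\bigcup_{\ell\in\cL_x'}T_\ell\bigg|.
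\]
This proves (a), since $\cF$ contains the $T_\ell$ and the singletons.

For (b), let $I$ be the set of $s$ such that $C_s$ is selected in $C'$. Then
\[
\sigma(C')=\sum_{s\in I}\frac1{d_sQ_s}+\sum_{\ell\in\cL}\frac{i_\ell}\ell,\qquad 0\le i_\ell<\ell .
\]
By \eqref{gam}, the number $v=\sum_{s\in I}\gamma_s+\sum_{\ell\in\cL_0}\{|I\cap T_\ell|c_\ell/\ell\}$ has an expression of the same form. By \eqref{carry},
\[
v=\sum_{s\in I}\Big(\frac1{d_s}+g_s\Big)-\sum_{\ell\in\cL_0}x_{T_\ell}(I)\in\sum_{s\in I}\frac1{d_s}+\psi(I)+q\Z .
\]
Thus $d(\sigma(C')-v)\in\Z$, and $(*)$ gives $\sigma(C')=v$. If $I=\emptyset$, then $v=0$ and $C'$ is empty.
\end{proof}

The last lemma is a dual form of a known bound for polynomials vanishing on a congruence class of Hamming weights; see Beck and Li \cite{BL}. We include a proof.

\begin{lemma}\label{L5}
Let $p$ be a prime, let $L,D$ be positive integers with $p\nmid L$, let $a\in\Z$, and let $U$ be a set with $K\ge LD$ elements. Every $\F_p$-valued function on $\{I\subseteq U:|I|\not\equiv a\pmod L\}$ agrees there with a polynomial of degree at most $K-D$.
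\end{lemma}

\begin{proof}
Otherwise there is a nonzero $\F_p$-valued function $\nu$ on the subsets of $U$, vanishing when $|I|\equiv a\pmod L$, such that $\beta_T=\sum_{I\supseteq T}\nu(I)$ is zero whenever $|T|\le K-D$. Consider the nonzero polynomial
\[
F(Y)=\sum_{I\subseteq U}\nu(I)\prod_{s\in I}Y_s=\sum_{|T|>K-D}\beta_T\prod_{s\in T}(Y_s-1).
\]
If $\omega$ has order $L$ in an extension of $\F_p$, then $\sum_{i=0}^{L-1}\omega^{-ia}F(\omega^iY)=0$.

Choose an inclusion-minimal $T$ with $\beta_T\ne0$. As $|T|>(L-1)D$, it contains disjoint $D$-element sets $T_1,\ldots,T_{L-1}$. Put $Y_s=\omega^{-i}$ on $T_i$, $Y_s=0$ on the rest of $T$, and $Y_s=1$ outside $T$. Every set with more than $K-D$ elements meets $T_i$, so $F(\omega^iY)=0$ for $i\in[1,L-1]$. But $F(Y)=\beta_T\prod_{s\in T}(Y_s-1)\ne0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}}

(i) After a translation we may assume that $a_k=0$. In Lemma \ref{L1} we have $\deg E<M$, so $\lambda(E)=1$. Also $H(1)\ne0$. By Lemma \ref{L2}, the polynomial $P_{[1,k-1]}^{[r]}(X)=\sum_jc_jX^j$ is nonzero and vanishes to order $m-1$ at $1$. In view of \eqref{supp},
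\[
\sum_{j\in V_r}c_jj^i=0\qquad(0\le i<m-1).
\]
If $|V_r|\le m-1$, the nonvanishing of the Vandermonde determinant would force all the $c_j$ to be zero. Hence $|V_r|\ge m$.

\medskip
(ii) Put $b=|R|+1$, and let $v_1,\ldots,v_{b-1}\in[1,n]$ represent the elements of $R$ modulo $n$. Partition $\Z\setminus n\Z$ into the following classes, each labelled with a positive integer:
\[
\begin{array}{ll}
j(n)\quad(2\le j<n)&\text{with label }n,\\
1(bn)&\text{with label }b-1,\\
(1+in)(bn)\quad(1\le i<b)&\text{with label }1+b(v_i-1).
\end{array}
\]
Give a class of modulus $d$ and label $g$ the weight $g/d$. The weights in the first line are $1$. The labels in the second and third lines are congruent to $-1$ and $1$ modulo $b$, respectively. So a sum of weights lies in $\frac1n\Z$ exactly when it uses either nothing from these two lines, or $1(bn)$ and one class $(1+in)(bn)$. The weights of this pair add up to $v_i/n$. Thus the sums of weights lying in $\frac1n\Z$ have precisely the fractional parts $r/n$ with $r\in R$.

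For each class $a(d)$ in the partition, apply Lemma \ref{L3} to its label $g$ and write
\[
g=\frac1Q+\sum_{\ell\in\cL}\frac{c_\ell}\ell,\qquad Q=\prod_{\ell\in\cL}\ell .
\]
We use primes not dividing $bn$, and disjoint sets $\cL$ for different classes. Replace $a(d)$ by $a(dQ)$ and the classes $(a+dj)(d\ell)$ with $\ell\in\cL$ and $j\in[1,\ell-1]$. These have union $a(d)$, and by the Chinese remainder theorem each contains an integer lying in none of the others. Their subsums are
\[
\frac1d\bigg(\eta g+\sum_{\ell\in\cL}\frac{i_\ell-\eta c_\ell}\ell\bigg),\qquad \eta\in\{0,1\},\quad 0\le i_\ell<\ell .
\]
By $(*)$, those with denominator coprime to $Q$ are exactly $0$ and $g/d$.

Let $B$ be the system obtained after all the replacements. Its union is $\Z\setminus n\Z$. Each auxiliary prime occurs in only one replacement, so the subsums of $B$ in $\frac1n\Z$ are exactly the sums of weights in $\frac1n\Z$.

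Take a large integer $h\equiv1\pmod n$. Let $A$ consist of the classes $j(h)$ with $j\in[1,h-1]$, the classes $(ha)(hd)$ with $a(d)$ in $B$, $m-1$ copies of $0(1)$, and finally $a_k(n_k)=0(n)$. The first two groups have union $\Z\setminus hn\Z$, so $A$ is an $m$-cover.

Every class of $A$ contains an integer covered exactly $m$ times, and hence is irredundant. For $0(1)$ and $0(n)$ take $0$. For $j(h)$ take a member not divisible by $n$. For $(ha)(hd)$ take $hx$, where $x$ lies in $a(d)$ and in no other class of $B$.

The subsums of the first $k-1$ classes are the numbers $j+(i+u)/h$, where $j\in[0,m-1]$, $i\in[0,h-1]$ and $u$ is a subsum of $B$. For a given $u$, some $i$ produces the fractional part $r/n$ if and only if $u-hr/n\in\Z$, that is, $\{u\}=r/n$. Therefore $V_r\ne\emptyset$ exactly when $r\in R$, and then $|V_r|\ge m$ because $j$ is free. Finally,
\[
\delta_n(A)\le n(\sigma(A)-m)=1+\frac{n(\sigma(B)-1)}h<1+\varepsilon
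\]
once $h$ is large enough. \qed

\section{Proof of Theorem \ref{T2}}

(i) Assume that $a_k=0$, and let $q$ be a power of the prime $p$. We reduce all polynomials modulo a prime ideal of $\Z[e(1/N)]$ containing $p$, and work over the residue field $\F$. In Lemma \ref{L1} we have $E=1$. Since $\prod_{t=1}^{n-1}(1-e(t/n))=n$ and $p\nmid n$, we also have $H(1)\ne0$ in $\F$.

Fix $r$. We claim that \emph{for every $d\in[0,m-1]$ there is a polynomial $f_d\in\F[X]$, with all exponents in $V_r$, which vanishes at $1$ to order exactly $d$.} For $d=m-1$ take $P_{[1,k-1]}^{[r]}$ and use Lemma \ref{L2} with $G=1$. For $c=m-1-d\ge1$ we shall delete suitable classes.

Write $n_s=q_sn_s'$, where $q_s$ is a power of $p$ (possibly $1$) and $p\nmid n_s'$. Let $N'$ be the largest divisor of $N$ coprime to $p$. As $n\mid N'$, periodicity and irredundancy show that the first $k-1$ classes cover each member of $0(N')$ exactly $m-1$ times. The class $a_s(n_s)$ meets $0(N')$ if and only if $n_s'\mid a_s$, and the intersection is then a class modulo $q_sN'$. Comparing densities, we get
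\[
\sum_{s\in T}\frac1{q_s}=m-1,\qquad\text{where }T=\{s\in[1,k-1]:n_s'\mid a_s\}.
\]
Order $T$ so that $q_s$ is nondecreasing. Let $J$ be the shortest initial segment with $\sum_{s\in J}1/q_s>c-1$, and let $q_*=\max_{s\in J}q_s$. All terms of this sum are multiples of its last term $1/q_*$, so
\begin{equation}\label{J}
\sum_{s\in J}\frac1{q_s}=c-1+\frac1{q_*}.
\end{equation}

For $s\in J$, the number $e(a_s/n_s)$ is a $q_s$th root of unity, and hence equals $1$ in $\F$. Put
\[
G(y)=\sum_{i=0}^{q_*-1}y^{iN/q_*}\times\prod_{s\in J}\ \sum_{i_s=0}^{n_s'-1}y^{i_sN/n_s}.
\]
In characteristic $p$ we have $1-y^{N/q_s}=(1-y^{N/q_*})^{q_*/q_s}$. So \eqref{J} yields
\[
P_J(y)G(y)=(1-y^{N/q_*})^{q_*-1}\prod_{s\in J}(1-y^{N/q_s})=(1-y^{N/q_*})^{cq_*}=(1-y^N)^c .
\]
Cancelling $P_J$ in Lemma \ref{L1}, we obtain
\begin{equation}\label{del}
P_{[1,k-1]\setminus J}(y)=(1-y^N)^d\Phi(y)H(y^M)G(y).
\end{equation}

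Now $\lambda(G)$ is the number of tuples $(i,(i_s))$ for which $i/q_*+\sum_{s\in J}i_s/n_s\in\frac1n\Z$, read in $\F$. Since $\gcd(n,q_*)=1$, the numbers $i/q_*$ represent each coset of $\frac1n\Z$ in $\frac1{nq_*}\Z$ exactly once. The number of tuples is therefore the order of the kernel of the homomorphism
\[
\prod_{s\in J}\Z/n_s'\Z\longrightarrow\mathbb Q\Big/\frac1{nq_*}\Z,\qquad (i_s)\longmapsto\sum_{s\in J}\frac{i_s}{n_s},
\]
which is well defined because $q_s\mid q_*$. This order divides $\prod_{s\in J}n_s'$, so $\lambda(G)\ne0$ in $\F$. By \eqref{supp}, \eqref{del} and Lemma \ref{L2}, the polynomial $f_d=P_{[1,k-1]\setminus J}^{[r]}$ has the claimed properties.

The $f_d$ with $d<\min\{m,q\}$ have distinct orders less than $q$ at $1$. Hence they are linearly independent modulo $(X-1)^q=X^q-1$. They lie in the span of the $X^j$ with $j\in V_r$, and modulo $X^q-1$ the dimension of this span is the number of classes modulo $q$ met by $V_r$. This proves (i).

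\medskip
(ii) Let $b>m$ be a power of $p$. Consider the system, indexed by $S$, in which each class $j(b)$ with $j\in[1,b-1]$ occurs $mb$ times. Let $\cF$ consist of the nonempty subsets of $S$ with at most $b$ elements, and put
\[
\psi(I)=-\binom{|I|+b-1}b=-\sum_{j=1}^b\binom{b-1}{b-j}\binom{|I|}j .
\]
By Lucas' theorem, $\psi(I)\equiv-\lceil|I|/b\rceil\pmod p$. Apply Lemma \ref{L4} with $q=p$. Let $A$ consist of $C$, $m-1$ copies of $0(b)$, and $a_k(n_k)=0(bQ)$. All the moduli divide $n_k$, so $n_k$ is a period of $w_A$.

If $b\nmid x$, then $|S_x|=mb$, and Lemma \ref{L4}(a) gives $w_C(x)\ge m$. If $b\mid x$, then either $w_C(x)\ge1$ or $x\in0(bQ)$. Also $w_A(0)=m$. So $A$ is an $m$-cover with its last class irredundant.

Any $v\in V_0$ equals $\sigma(C')+i/b$ for some subsystem $C'$ of $C$ and some $i\in[0,m-1]$. By Lemma \ref{L4}(b), $v\in(|I|+i)/b+\psi(I)+p\Z$ for some $I$. Thus $(|I|+i)/b$ is an integer, and it equals $\lceil|I|/b\rceil$ as $0\le i<b$. Hence $p\mid v$.

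\medskip
(iii) For $m=1$ take $A=\{0(1)\}$. Let $m\ge2$. Choose distinct primes $b_1,\ldots,b_{m-1}$ not dividing $q$, and put $d=b_1\cdots b_{m-1}$ and $h=\sum_t(b_t-1)$.

We begin with a bipartite form of Erd\H os's random tournament argument \cite{E63}. Take powers $L_1,L_2$ of $p_1,p_2$ with $L_1\le L_2\le p_2L_1$, and regard $\Gamma_1=\Z/L_1\Z$ and $\Gamma_2=\Z/L_2\Z$ as disjoint sets. For each pair in $\Gamma_1\times\Gamma_2$, decide by an independent fair coin which member \emph{beats} the other. We want any $h$ elements of either set, not necessarily distinct, to be all beaten by some nonzero element of the other set. The probability that this fails is at most
\[
L_1^h(1-2^{-h})^{L_2-1}+L_2^h(1-2^{-h})^{L_1-1},
\]
which is less than $1$ for large $L_1$. Fix $L_1,L_2$ and an outcome with the desired property.

Put $D=mL_2$ and $K=L_2D$. Let $S$ be the disjoint union of $h$ \emph{blocks} $U_{t,j}$ of size $K$, where $t\in[1,m-1]$ and $j\in[1,b_t-1]$. Attach the class $j(b_t)$ to each index in $U_{t,j}$. For $I\subseteq S$ write
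\[
z_{t,j}=|I\cap U_{t,j}|,\qquad Z_t=\sum_jz_{t,j}.
\]
For $i\in\{1,2\}$, let $\alpha_i(I)$ be a nonzero element of $\Gamma_{3-i}$ which beats all the residues $z_{t,j}\bmod L_i$, chosen as a function of these residues. We use two kinds of polynomials over $\F_{p_i}$, indexed by $a\in\Gamma_{3-i}$.

\begin{itemize}
\item The indicator $\chi_{i,a}$ of the condition $\alpha_i(I)=a$. It is a sum of products of functions of the individual residues $z_{t,j}\bmod L_i$. By $(**)$, it has degree less than $L_i$ in each block.
\item For each $t$, a polynomial $\varphi_{i,t,a}$ which equals $\lceil Z_t/b_t\rceil$ whenever $z_{t,j}\not\equiv a\pmod{L_{3-i}}$ for all $j$. To obtain it, write $\lceil Z_t/b_t\rceil$ as a sum of products of functions of the individual sets $I\cap U_{t,j}$, and apply Lemma \ref{L5} to each factor. Then $\varphi_{i,t,a}$ involves only the blocks with this $t$, and has degree at most $K-D$ in each.
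\end{itemize}
Set $\psi_i=-\sum_a\chi_{i,a}\sum_t\varphi_{i,t,a}$. Then
\begin{equation}\label{psi}
\psi_i(I)+\sum_t\Big\lceil\frac{Z_t}{b_t}\Big\rceil=0\ \text{ in }\F_{p_i}
\quad\text{unless some }z_{t,j}\equiv\alpha_i(I)\!\!\pmod{L_{3-i}}.
\end{equation}
In particular $\psi_i(\emptyset)=0$, because $\alpha_i(\emptyset)\ne0$.

Let $\cF$ consist of the nonempty $T\subseteq S$ for which there is a $t$ such that $T$ has at most $K-D+L_2$ elements in each block $U_{t,j}$, and at most $L_2$ elements in every other block. Both $\psi_1$ and $\psi_2$ are combinations of the $x_T$ with $T\in\cF$. Choose an integral combination $\psi$ of these monomials which reduces to $\psi_i$ modulo $p_i$ for $i=1,2$, and apply Lemma \ref{L4}. Let $A$ consist of $C$, the classes $0(b_1),\ldots,0(b_{m-1})$, and $a_k(n_k)=0(dQ)$. Then $n_k$ is coprime to $q$ and is a multiple of all the moduli.

Let $x\in\Z$, and suppose that exactly $u$ of the $b_t$ do not divide $x$. The set $S_x$ is a union of $u$ blocks with different values of $t$. A member of $\cF$ meets it in at most $K-D+(m-1)L_2<K$ elements. If $u\ge1$, Lemma \ref{L4}(a) therefore gives $w_C(x)\ge u+1$, and so $w_A(x)\ge(u+1)+(m-1-u)=m$. If $u=0$, then either $w_C(x)\ge1$ or $x\in0(dQ)$, and again $w_A(x)\ge m$. Since $w_A(0)=m$, the last class is irredundant.

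Any $v\in V_0$ equals $\sigma(C')+\sum_t\eta_t/b_t$ for some subsystem $C'$ of $C$ and some $\eta_t\in\{0,1\}$. By Lemma \ref{L4}(b), there is an $I\subseteq S$ with
\[
v\in\sum_t\frac{Z_t+\eta_t}{b_t}+\psi(I)+q\Z .
\]
As $v$ is an integer and the $b_t$ are distinct primes, each $(Z_t+\eta_t)/b_t$ is an integer, and so equals $\lceil Z_t/b_t\rceil$. If $p_1\nmid v$, then \eqref{psi} shows that $\alpha_1(I)$ is one of the residues $z_{t,j}\bmod L_2$, so $\alpha_2(I)$ beats $\alpha_1(I)$. In the same way, if $p_2\nmid v$, then $\alpha_1(I)$ beats $\alpha_2(I)$. These cannot both happen, so $p_1\mid v$ or $p_2\mid v$. \qed

\begin{remark}
Sun \cite[Corollary 2.2 and Remark 2.2]{S09} proved that for a prime power $m$ every $m$-cover has a positive subsum in $m\Z$, and conjectured the same for all $m$. \emph{The conjecture fails for every $m$ having two distinct prime divisors $p_1,p_2$.} This follows from Lemma \ref{L4} and the representation of the OR function due to Barrington, Beigel and Rudich \cite{BBR}.

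Indeed, take powers $L_1,L_2>m$ of $p_1,p_2$, put $L=\max\{L_1,L_2\}$, and let $S$ index $L_1L_2-1\ge mL$ copies of $0(1)$. By $(**)$ there is an integral polynomial $\psi$ of degree less than $L$, without constant term, such that for $i=1,2$ the residue of $|I|+\psi(I)$ modulo $p_i$ is $0$ if $L_i$ divides $|I|$, and $1$ otherwise. Apply Lemma \ref{L4} with $q=m$, taking for $\cF$ the nonempty sets with fewer than $L$ elements. By (a), $C$ is an $m$-cover. No nonempty $I\subseteq S$ has $|I|$ divisible by both $L_1$ and $L_2$. So by (b), each positive integral subsum of $C$ is congruent to $1$ modulo $p_1$ or modulo $p_2$.
\end{remark}

\end{document}
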